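\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
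\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Exponential decay and trapped rays]{Exponential decay of the Maxwell system with conductivity near the boundary is generically equivalent to non-trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the anisotropic Maxwell system in a perfectly conducting cavity, damped by a conductivity that is positive near the boundary. Nutt and Schnaubelt proved exponential decay for $C^1$-coefficients obeying a radial growth condition. We show that it suffices that no generalized light ray is trapped in the insulator. This condition is also necessary for all $C^1$-media outside a meagre set, which cannot be omitted in general. The converse allows for conical refraction. We further prove decay for bounded measurable coefficients under a local multiplier condition, and in both settings we determine exactly which domains and conductivities are admissible.
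\end{abstract}

\maketitle

\section{Introduction}

Conductors absorb electromagnetic energy. If a cavity is lined with a conducting layer, its fields should therefore relax exponentially fast, unless light can stay in the insulating part for arbitrarily long times. We prove that for generic anisotropic materials of class $C^1$ this picture gives a necessary and sufficient condition.

On a bounded open set $\Omega\subseteq\R^3$ we study the system
\begin{equation}\label{eq:maxwell}
\epsilon\,\partial_tE=\curl H-\sigma E,\qquad \mu\,\partial_tH=-\curl E,\qquad E\times\nu=0\ \text{ on }\partial\Omega,
\end{equation}
with matrix-valued \emph{permittivity} $\epsilon$, \emph{permeability} $\mu$ and \emph{conductivity} $\sigma\ge0$. Let $T(\cdot)$ be its solution semigroup and $P$ the orthogonal projection onto the stationary fields. By \emph{exponential decay} we mean that
\begin{equation}\label{eq:decay}
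\|T(t)-P\|\le C\e^{-\beta t},\qquad t\ge0,
\end{equation}
holds in the energy norm for some $C,\beta>0$.

\smallskip

For constant scalar $\epsilon$ and $\mu$, Phung \cite{Ph} derived exponential decay from the geometric control condition. Variable scalar coefficients were studied by multipliers in \cite{NP}. The closest predecessor of this paper is the work \cite{NS} of Nutt and Schnaubelt. Their Theorem~4.1 and Corollary~4.8 give \eqref{eq:decay} if $\partial\Omega\in C^2$, if $\sigma$ is uniformly positive on a set with $C^1$-boundary containing a collar at $\partial\Omega$ and vanishes elsewhere, and if $\epsilon,\mu\in C^1(\ol\Omega)$ satisfy
\begin{equation}\label{eq:radial}
\epsilon+((x-x_0)\cdot\nabla)\epsilon\ge\eta\epsilon,\qquad \mu+((x-x_0)\cdot\nabla)\mu\ge\eta\mu\qquad\text{on }\Omega
\end{equation}
for some $x_0$ and $\eta>0$. Waurick has since treated damping on all of $\Omega$ in \cite{Wa1}, and strong and semi-uniform stability for partial damping in \cite{Wa2}. For the undamped time-harmonic problem on $\R^3$, Chaumont-Frelet, Moiola and Spence \cite{CMS} proved Morawetz estimates for radially non-decreasing $L^\infty$-coefficients.

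For the scalar wave equation with smooth coefficients, the role of trapped rays is known from \cite{BLR}, \cite{Ra} and \cite{RT}. Burq, Dehman and Le Rousseau \cite{BDL} showed that geometric control remains sufficient for $C^1$-metrics and their small Lipschitz perturbations. Necessity is classically proved by sending a wave packet along a trapped ray. This argument breaks down in anisotropic media, where the two sheets of the characteristic set meet on the optic axes. A ray may run along such an axis with a mixed polarization, branch, or change the sheet, and there is no ray flow.

\smallskip

Our main result is Theorem~\ref{thm:main}. For Lipschitz geometry it says that \eqref{eq:decay} holds for every $C^1$-medium without trapped rays in the insulator, whereas
\[\|T(t)-P\|=1\qquad\text{for all }t\ge0\]
for all other $C^1$-media outside a meagre set. For every smooth biaxial medium, non-trapping is equivalent to uniform decay on a $C^1$-neighborhood. Maxwell's fish-eye shows that decay of a single medium does not imply non-trapping, see Proposition~\ref{prop:fisheye}. The sufficiency part, Theorem~\ref{thm:suff}, also covers $L^\infty$-coefficients which satisfy a distributional version of \eqref{eq:radial} near the insulator, with any Lipschitz field in place of $x-x_0$. It applies to arbitrary $\Omega$ and $\sigma$ with a conducting collar and gives a necessary and sufficient condition on them. In particular, the uniform positivity of $\sigma$ on $\{\sigma\neq0\}$ assumed in \cite{NS} cannot be relaxed. We keep the collar throughout, so that rays reflected at $\partial\Omega$ are not studied.

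Section~\ref{sec:prelim} contains the hypotheses and the analysis of the frequency zero. In Section~\ref{sec:suff} we prove decay by a resolvent estimate, adapting the use of defect measures from \cite{BDL} and the smoothing of coefficients from \cite{CMS}. Most of the work lies in the converse. In Section~\ref{sec:rays} we approximate an arbitrary ray by smooth, linearly polarized curves without self-intersections, which solve the ray equations up to a small force. In the last section this force is produced by a $C^1$-small change of the medium in a thin tube. The new medium carries almost undamped waves, and a category argument concludes the proof.

\section{Assumptions, notation and preliminary results}\label{sec:prelim}

\subsection*{Assumptions}
We always impose the following hypothesis.
\begin{itemize}
\item[(H)] The set $\Omega\subseteq\R^3$ is open and bounded, and $\epsilon,\mu,\sigma\in L^\infty(\Omega,\R^{3\times3}_{\rm sym})$. The maps $\epsilon$ and $\mu$ are uniformly positive definite, $\sigma\ge0$, and $\sigma\ne0$ a.e.\ outside a compact subset of $\Omega$.
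\end{itemize}
We call $Q=\diag(\epsilon,\mu)$ a \emph{medium} and set $\omega=\{\sigma\ne0\}$. The \emph{insulator} $K$ is the smallest compact set outside of which $\sigma\neq0$ a.e. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2$. The space $H_{t0}(\curl)$ is the closure of the test fields in $H(\curl)$, and $H_{t0}(\curl0)$ and $H(\curl0)$ are the subspaces of curl-free fields. The exact condition on $\Omega$ and $\sigma$ turns out to be the next one.
\begin{itemize}
\item[(C)] a) The map $\curl\colon H(\curl)\to L^2(\Omega)$ has closed range.\\
b) There is a number $\sigma_0>0$ with $\sigma\ge\sigma_0I$ a.e.\ on $\omega$.\\
c) Each $E\in H_{t0}(\curl0)$ agrees on $\omega$ with a field $E'\in H_{t0}(\curl0)$ satisfying $\|E'\|\lesssim\|E\|_{L^2(\omega)}$.
\end{itemize}
Its basic instance, which includes the setting of \cite{NS}, is the following.
\begin{itemize}
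\item[(L)] The open sets $\Omega$ and $\emptyset\neq\upsilon\Subset\Omega$ have Lipschitz boundaries, $\sigma=0$ on $\upsilon$, and $\sigma\ge\sigma_0I>0$ on $\Omega\setminus\upsilon$. Thus $K=\ol\upsilon$.
\end{itemize}

\subsection*{The semigroup and its equilibria}
For $u=(E,H)$ and $u'=(E',H')$ we put
\[L(\xi)u=\sum\nolimits_j\xi_jL_ju=(-\xi\times H,\ \xi\times E),\qquad v(u,u')=E\times H'+E'\times H.\]
Then $L(\xi)u\cdot u'=\xi\cdot v(u,u')$, and $L(\partial)$ is skew-adjoint on $D(A)=H_{t0}(\curl)\times H(\curl)$. Let $\cM=L(\partial)+\diag(\sigma,0)$ and $A=-Q^{-1}\cM$. We have
\begin{equation}\label{eq:diss}
\Re(\cM U,U)=\|\sigma^{1/2}E\|^2,\qquad U=(E,H)\in D(A).
\end{equation}
So $A$ generates a contraction semigroup $T(\cdot)=T_Q(\cdot)$ for the norm $\|U\|_Q=(QU,U)^{1/2}$, to which its operator norms and the projection $P=P_Q$ refer. By \eqref{eq:diss} the kernel of $A$ is
\[N=Z_\sigma\times H(\curl0),\qquad Z_\sigma=\{E\in H_{t0}(\curl0)\mid\sigma E=0\}.\]
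Integration by parts yields $PA=0$, and hence $PT(t)=T(t)P=P$. The state space $X$ of \cite{NS} is orthogonal to $N$, so that \eqref{eq:decay} gives decay to $0$ on $X$.

The next result is related to the abstract closed range criterion of \cite{Wa2}, where a version of (C)\,c) is used as a hypothesis.

\begin{Proposition}\label{prop:static}
Condition \textup{(C)} is equivalent to the estimate
\begin{equation}\label{eq:static}
\dist(U,N)\lesssim\|\cM U\|,\qquad U\in D(A).
\end{equation}
It follows from \eqref{eq:decay}, and also from \textup{(L)}.
\end{Proposition}

\begin{proof}
1) Assume (C) and let $d=\dist(U,N)$. By a) and the closed range theorem, $E=E_0+E_1$ with $E_0\in H_{t0}(\curl0)$ and $\|E_1\|\lesssim\|\curl E\|$. Applying c) to $E_0$ and using b), we get $\dist(E,Z_\sigma)\lesssim\|\curl E\|+\|\sigma^{1/2}E\|$. Moreover, $\dist(H,H(\curl0))\lesssim\|\curl H\|\le\|\cM U\|+\|\sigma E\|$. Since \eqref{eq:diss} implies $\|\sigma^{1/2}E\|^2\le d\,\|\cM U\|$, we obtain $d\lesssim\|\cM U\|+(d\,\|\cM U\|)^{1/2}$ and thus \eqref{eq:static}.

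2) Assume \eqref{eq:static}. The fields $(0,H)$ give a), and the fields $(E,0)$ give
\begin{equation}\label{eq:static2}
\dist(E,Z_\sigma)\le C\|\sigma E\|,\qquad E\in H_{t0}(\curl0).
\end{equation}
Let $x_0$ be a Lebesgue point of $\sigma$ with $S=\sigma(x_0)\ne0$, and let $\varphi\in C_c^\infty(\R^3)$. We apply \eqref{eq:static2} to $(\nabla\varphi)((\cdot-x_0)/\rho)$, extend by zero and rescale. This yields curl-free fields $e_\rho\in L^2(\R^3)$ with
\[\sigma(x_0+\rho\,\cdot)e_\rho=0,\qquad\|\nabla\varphi-e_\rho\|\le C\|\sigma(x_0+\rho\,\cdot)\nabla\varphi\|.\]
A weak limit $e$ as $\rho\to0$ is curl-free and satisfies $Se=0$. Its Fourier transform is parallel to $\xi$ and $S\xi\neq0$ a.e., so that $e=0$. Hence $\|\nabla\varphi\|\le C\|S\nabla\varphi\|$ for all $\varphi$, which means $S\ge C^{-1}I$. This is b), and now \eqref{eq:static2} implies c).

3) Under \eqref{eq:decay} we have $U-PU=-\int_0^\infty(T(t)-P)AU\dd t$, whence \eqref{eq:static}. Under (L), part a) follows from the Maxwell compactness property of Lipschitz domains \cite{Pi}. For c), write the zero extension of $E$ as $\nabla\varphi$ on a ball $\mathcal B\supset\ol\Omega$. Poincar\'e's inequality on the finitely many components of $\mathcal B\setminus\ol\upsilon$ and Sobolev extension provide $\psi\in H^1(\mathcal B)$ with $\nabla\psi=\nabla\varphi$ off $\upsilon$ and $\|\nabla\psi\|\lesssim\|E\|_{L^2(\omega)}$. Take $E'=\nabla\psi$.
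\end{proof}

\subsection*{Rays and multipliers}
Let $Q$ be $C^1$ on an open set $\cO$. For $z=(x,\xi)\in\cO\times\R^3$ we define the symmetric matrix $p(z)=L(\xi)-Q(x)$ and the set
\[\cV(z)=\operatorname{conv}\big\{\big(v(u,u),\ \nabla Q(x)u\cdot u\big)\bigm|u\in\R^6,\ p(z)u=0,\ Q(x)u\cdot u=1\big\},\]
where $\nabla Qu\cdot u=(\partial_jQu\cdot u)_j$. Equivalently, $\cV(z)$ consists of the vectors
\begin{equation}\label{eq:mixed}
\big(\tr(L_jM),\ \tr(\partial_jQ\,M)\big)_j\quad\text{for real }M\ge0\text{ with }p(z)M=0,\ \tr(QM)=1.
\end{equation}
It is non-empty only on the \emph{characteristic set} $\{\det p=0\}$, where $|\xi|$ is locally bounded from above and below. A \emph{ray} is a Lipschitz curve $z=(x,\xi)$ with $\dot z\in\cV(z)$ a.e., and its \emph{length} is that of its time interval. Where $\dim\ker p=1$, the rays are the usual bicharacteristics. By \eqref{eq:mixed} and weak$^*$ compactness of the matrices $M(t)$, uniform limits of rays of media $Q_n\to Q$ in $C^1$ are rays of $Q$. A medium which is $C^1$ near $K$ is called \emph{non-trapping} if the rays with $x(t)\in K$ for all $t$ have bounded length, and \emph{trapping} otherwise.

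For rough media we use a Lipschitz field $m\colon\cO\to\R^3$ with Jacobian $m'$ and require
\begin{equation}\label{eq:mult}
\cL_m\gamma\coloneqq\sum\nolimits_j\partial_j(m_j\gamma)-m'\gamma-\gamma\,m'^{\top}\ge\eta I,\qquad\gamma\in\{\epsilon,\mu\},
\end{equation}
for some $\eta>0$, in the sense of distributions on $\cO$.

\begin{Remark}\label{rem:radial}
For $m=x-x_0$ we have $\cL_m\gamma=\gamma+(m\cdot\nabla)\gamma$, so that \eqref{eq:mult} generalizes \eqref{eq:radial}. It allows for an arbitrary measurable dependence on the angle and for upward jumps in radial direction. Condition \eqref{eq:radial} also implies non-trapping, since along a ray the bounded function $m\cdot\xi$ has the derivative $\tr((Q+(m\cdot\nabla)Q)M)\ge\eta$.
\end{Remark}

\section{Exponential decay}\label{sec:suff}

\begin{Theorem}\label{thm:suff}
Let \textup{(H)} hold and $\cO$ be open with $K\subseteq\cO\subseteq\Omega$. Assume that
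\begin{itemize}
\item[a)] $Q$ belongs to $C^1(\cO)$ and is non-trapping, or
\item[b)] $Q$ satisfies \eqref{eq:mult} on $\cO$.
\end{itemize}
Then \eqref{eq:decay} holds if and only if \textup{(C)} is true. In this case there is a number $\beta>0$ such that all media $\tilde Q$ with $\|\tilde Q-Q\|_{W^{1,\infty}(\Omega)}\le\beta$ satisfy
\begin{equation}\label{eq:uniform}
\|T_{\tilde Q}(t)-P_{\tilde Q}\|\le\e^{\pi/2-\beta t},\qquad t\ge0.
\end{equation}
\end{Theorem}

We first reduce the problem to fields concentrating on the insulator.

\begin{Lemma}\label{lem:quasi}
Let \textup{(H)} and \textup{(C)} hold and $\cO$ be open with $K\subseteq\cO\subseteq\Omega$. Suppose that there is no $\beta>0$ as in Theorem~\ref{thm:suff}. Then there are media $Q_n$ with $Q_n-Q\to0$ in $W^{1,\infty}$, numbers $\lambda_n\ge c>0$, and fields $U_n=(E_n,H_n)\in D(A)$ supported in a fixed compact subset of $\cO$ such that $\|U_n\|=1$ and
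\begin{equation}\label{eq:quasi}
(L(\partial)-\ii\lambda_nQ_n)U_n\to0,\quad\div(\epsilon_nE_n)\to0,\quad\div(\mu_nH_n)\to0\quad\text{in }L^2.
\end{equation}
Moreover, $E_n\to0$ in $L^2(\omega)$, and $U_n\to0$ in $L^2$ outside each neighborhood of $K$.
\end{Lemma}

\begin{proof}
By Theorem~1.3 of \cite{Wei}, a contraction semigroup on a Hilbert space is bounded by $\e^{\pi/2-\beta t}$ if its generator fulfills $\|(A+\ii\lambda)U\|\ge\beta\|U\|$ for all $\lambda\in\R$ and $U\in D(A)$. We apply this fact on $\ker P_{\tilde Q}$. It provides $Q_n$ as asserted, $\lambda_n\in\R$ and normalized $U_n\in\ker P_{Q_n}$ with $(\cM-\ii\lambda_nQ_n)U_n\to0$. After complex conjugation we have $\lambda_n\ge0$, and \eqref{eq:static} gives $\lambda_n\ge c>0$ for large $n$. From \eqref{eq:diss} and (C)\,b) we infer $E_n\to0$ in $L^2(\omega)$. Therefore
\[f_n\coloneqq\curl H_n+\ii\lambda_n\epsilon_nE_n\to0,\qquad g_n\coloneqq\curl E_n-\ii\lambda_n\mu_nH_n\to0.\]
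Let $\psi\in C^\infty(\R^3,\R)$ vanish near $K$. The field $\curl(\psi^2H_n)$ vanishes a.e.\ off $\omega$ and has norm $O(\lambda_n)$. So the identity
\[\ii\lambda_n(\mu_nH_n,\psi^2H_n)=(E_n,\curl(\psi^2H_n))-(g_n,\psi^2H_n)\]
shows $\psi H_n\to0$. Next, let $\varphi_n\in H^1_0(\Omega)$ solve $\div(\epsilon_n\nabla\varphi_n)=\div(\epsilon_nE_n)$. Then $\lambda_n\|\nabla\varphi_n\|\lesssim\|f_n\|\to0$. Subtracting $\nabla\varphi_n$ from $E_n$, we achieve $\div(\epsilon_nE_n)=0$ and keep the above limits. We treat $H_n$ in the same way. Finally, we multiply by a function in $C_c^\infty(\cO)$ which equals $1$ near $K$, and normalize. The resulting errors tend to $0$ since they are supported away from $K$.
\end{proof}

For a uniformly positive definite Lipschitz coefficient $\gamma$ and compactly supported $E\in L^2$, interior elliptic regularity gives the standard estimate
\begin{equation}\label{eq:H1}
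\|E\|_{H^1}\lesssim\|E\|+\|\curl E\|+\|\div(\gamma E)\|.
\end{equation}
For rough coefficients it fails, but the Rellich identity survives as an inequality.

\begin{Lemma}\label{lem:rellich}
Let $\gamma\in L^\infty(\cO,\R^{3\times3}_{\rm sym})$ be uniformly positive definite with $\cL_m\gamma\ge\eta I$. If $E\in H(\curl)$ has compact support in $\cO$ and $\div(\gamma E)\in L^2$, then
\[\eta\|E\|^2\le2\Re\big(\div(\gamma E),m\cdot E\big)+2\Re\big(m\times\curl E,\gamma E\big).\]
\end{Lemma}

\begin{proof}
If $\gamma$ is smooth, then $E\in H^1$. We multiply the formula $\nabla(m\cdot E)-m\times\curl E=(m\cdot\nabla)E+m'^{\top}E$ by $\gamma\ol E$ and integrate by parts. This shows that the right-hand side of the claim equals $((\cL_m\gamma)E,E)$.

In general, take $\cO'\Subset\cO$ and $\chi\in C_c^\infty(\cO')$ with $\chi=1$ near the support of $E$. Let $\gamma_k=\rho_k*\gamma$ be mollifications, and let $\varphi_k\in H^1_0(\cO')$ solve $\div(\gamma_k\nabla\varphi_k)=\div((\gamma-\gamma_k)E)$. Then $\nabla\varphi_k\to0$ in $L^2$. Hence $E_k=\chi(E+\nabla\varphi_k)$ satisfies
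\[E_k\to E,\qquad\curl E_k\to\curl E,\qquad\div(\gamma_kE_k)\to\div(\gamma E)\qquad\text{in }L^2.\]
By Friedrichs' lemma, $R_k=\cL_m\gamma_k-\rho_k*\cL_m\gamma$ is bounded in $L^\infty(\cO')$ and tends to $0$ in $L^2(\cO')$. Thus $(R_kE_k,E_k)\to0$. As $\rho_k*\cL_m\gamma\ge\eta I$, the identity for $\gamma_k$ and $E_k$ yields the claim in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
In view of Proposition~\ref{prop:static}, it remains to exclude the sequence from Lemma~\ref{lem:quasi}.

1) In case b), the media $Q_n$ satisfy \eqref{eq:mult} with $\eta/2$ for large $n$. We add the inequalities of Lemma~\ref{lem:rellich} for $E_n$ and $H_n$. With $D_n=\epsilon_nE_n$ and $B_n=\mu_nH_n$, the limits \eqref{eq:quasi} lead to
\[\tfrac\eta2\le2\Re\big[\ii\lambda_n(m\times B_n,D_n)-\ii\lambda_n(m\times D_n,B_n)\big]+o(1).\]
The bracket is purely imaginary because $(m\times D_n,B_n)=-\ol{(m\times B_n,D_n)}$. This is a contradiction.

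2) In case a), we modify $Q$ and $Q_n$ away from the supports of $U_n$ and from $K$ by a cutoff, so that they are defined on $\R^3$ and equal $I$ off $\cO$. Estimate \eqref{eq:H1} gives $\|U_n\|_{H^1}\lesssim\lambda_n$. If $(\lambda_n)$ has a bounded subsequence, we obtain a compactly supported solution $U\ne0$ of $L(\partial)U=\ii\lambda QU$ on $\R^3$ with $\lambda>0$. However, for positive definite $C^1$-coefficients a solution which vanishes on a non-empty open set is zero, see \cite{EY} or \cite{NW}. Therefore $h=h_n=1/\lambda_n\to0$, and the self-adjoint operators $p_n=L(-\ii h\partial)-Q_n$ satisfy $\|p_nU_n\|=o(h)$.

3) Write $\Op(a)=a(x,-\ii h\partial)$. Along a subsequence there is a measure $\mathfrak m$ with values in the non-negative Hermitian matrices such that $(\Op(a)U_n,U_n)\to\int\tr(a\dd\mathfrak m)$ for all matrix symbols $a\in C_c^\infty(\R^6)$, see \cite{GMMP}. By uniform approximation one may insert continuous factors depending on $x$. We have $\mathfrak m\ne0$ since $h\nabla U_n$ is bounded and the supports are uniformly bounded. Moreover, $p\,\mathfrak m=0$ and $\mathfrak m$ is supported in $K\times\R^3$.

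Let $a\in C_c^\infty(\R^6)$ be scalar. The kernel of $\Op(a)$ is $h^{-3}k(x,(x-y)/h)$ for a Schwartz function $k$. Schur's test thus yields $\|[R,\Op(a)]\|\le C_ah\|\nabla R\|_\infty$ for Lipschitz $R$. For smooth $R$ with bounded derivatives we have $\frac\ii h[R,\Op(a)]=-\sum_j\partial_jR\,\Op(\partial_{\xi_j}a)+O(h)$. Approximating $Q$ in $C^1$ by such maps, we deduce
\[0=\lim_{n\to\infty}\tfrac\ii h\big([p_n,\Op(a)]U_n,U_n\big)=\sum\nolimits_j\int\big(\partial_{x_j}a\,\tr(L_j\dd\mathfrak m)+\partial_{\xi_j}a\,\tr(\partial_jQ\dd\mathfrak m)\big).\]
Write $\Re\mathfrak m=M\varrho$ with $\varrho=\tr(Q\mathfrak m)$. By \eqref{eq:mixed} we have shown that $\div_z(V\varrho)=0$ for a bounded Borel field with $V(z)\in\cV(z)$ for $\varrho$-a.e.\ $z$. We normalize $\varrho$ and take any $\ell>0$. The superposition principle, Theorem~8.2.1 in \cite{AGS}, provides a probability measure on the integral curves of $V$ on $[0,\ell]$ whose marginal at each time is $\varrho$. By Fubini's theorem almost all of these curves are rays over $K$. Hence $Q$ is trapping, contrary to the assumption.
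\end{proof}

\section{Approximation of rays}\label{sec:rays}

In this section $Q$ is smooth on an open set $\cO$, and all vectors are real. We assume the following condition, which will be seen to be generic.
\begin{itemize}
\item[(G)] At no point of $\cO$ is $\epsilon$ a multiple of $\mu$. If $\Pi=\ker(\epsilon(x)-k\mu(x))$ is a plane with normal $n$, for some $x\in\cO$ and $k>0$, then the quadratic form $(\partial_n\epsilon-k\partial_n\mu)(x)$ on $\Pi$ is not a multiple of the form $\mu(x)$ on $\Pi$.
\end{itemize}
It holds in particular for \emph{biaxial} media, where $\mu^{-1}\epsilon$ has three distinct eigenvalues at each point.

\subsection*{Plane waves}
Let $u=(E,H)\ne0$, $D=\epsilon E$ and $B=\mu H$. The equation $p(z)u=0$ reads $D=-\xi\times H$ and $B=\xi\times E$. Expanding double cross products, one sees that it is equivalent to
\begin{equation}\label{eq:plane}
D\cdot H=B\cdot E=0,\qquad D\cdot E=B\cdot H,\qquad\xi=\frac{D\times B}{D\cdot E}.
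\end{equation}
It implies $\xi\cdot v(u,u)=Qu\cdot u>0$. For $\xi\ne0$ the matrix $Q^{-1}L(\xi)$ has two positive, two negative and two vanishing eigenvalues. Let $G_\epsilon$ and $G_\mu$ represent the forms $\epsilon^{-1}$ and $\mu^{-1}$ in an orthonormal basis of $\xi^\perp$. Eliminating $B$ from the eigenvalue equation, we find that the squares of the positive eigenvalues are the eigenvalues of
\begin{equation}\label{eq:fresnel}
|\xi|^2\det(G_\mu)\,G_\mu^{-1}G_\epsilon .
\end{equation}
A characteristic point is thus \emph{simple} or \emph{double}, according to $\dim\ker p(z)$, and it is double if and only if $G_\mu=kG_\epsilon$ for some $k$. We call a double point \emph{conical} if the planes $\epsilon^{-1}\xi^\perp$ and $\mu^{-1}\xi^\perp$ differ, and \emph{tangential} otherwise. The tangential points form a closed set.

\begin{Lemma}\label{lem:algebra}
\textup{a)} If $z$ is conical, then $v(u_1,u_1)$, $v(u_1,u_2)$, $v(u_2,u_2)$ are linearly independent for each basis $u_1,u_2$ of $\ker p(z)$.

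\textup{b)} If $z$ is tangential, then $\epsilon^{-1}\xi^\perp=\ker(\epsilon-k\mu)\eqqcolon\Pi$. All $u\in\ker p(z)$ with $Qu\cdot u=1$ have the same velocity $v(u,u)=v_*\perp\Pi$, and $\pm\xi$ are the only double covectors over $x$.
\end{Lemma}

\begin{proof}
The maps $u\mapsto E$ and $u\mapsto H$ are bijections from $\ker p(z)$ onto $\epsilon^{-1}\xi^\perp$ and $\mu^{-1}\xi^\perp$.

a) It suffices to treat one basis. Let $d$ span the intersection of the two planes, and choose $u_1,u_2$ with $E_1=H_2=d$. Then $v(u_1,u_1)$ and $v(u_2,u_2)$ are non-zero normals of the second and the first plane, respectively. So they span $d^\perp$. Moreover, $d\cdot v(u_1,u_2)=\det(d,E_2,H_1)\ne0$, since $d,E_2$ span the first plane and $d,H_1$ the second.

b) For $D\perp\xi$ the vector $\mu^{-1}D-k\epsilon^{-1}D$ lies in $\epsilon^{-1}\xi^\perp\cap\R\xi=\{0\}$. Together with (G) this gives the first claim. The vector $v(u,u)$ is normal to $\Pi$ and thus fixed by $\xi\cdot v(u,u)=1$. If a form $\mu^{-1}-k'\epsilon^{-1}$ vanishes on some plane, then $k'=k$, because this plane shares a line with $\xi^\perp$. As $\mu^{-1}-k\epsilon^{-1}$ has rank one, the plane is $\xi^\perp$.
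\end{proof}

\subsection*{Rays with a small force}
Let $\cZ$ be the set of all $y=(x,\xi,u)$ such that $u\ne0$, $p(x,\xi)u=0$, and $(x,\xi)$ is simple or conical. On $\cZ$ the derivative of $pu$ with respect to $(\xi,u)$ is onto. Indeed, a vector $u'$ orthogonal to its range satisfies $pu'=0$ and $v(u,u')=0$, so that $u'=0$ by Lemma~\ref{lem:algebra}\,a) and $v(u,u)\neq0$. Hence $\cZ$ is a smooth manifold with three-dimensional fibers over $\cO$. Projecting to the nearest point in the fiber, we get a smooth retraction $\pi$ of a neighborhood onto $\cZ$ which preserves $x$. We write $v(y)=v(u,u)$.

We call $y\in\cZ$ \emph{free} if the forms $\epsilon$ and $\mu$ are not proportional on $v(y)^\perp=\operatorname{span}\{E,H\}$. By \eqref{eq:plane}, the vectors $E$ and $H$ then point along the unique common principal axes of these forms, and $(x,v)$ determines $y$ locally and smoothly. So $(x,v)$ are coordinates on $\cZ$ near a free point. Free points are dense. In fact, as in the above proof, $\epsilon(x)$ and $\mu(x)$ are proportional on a plane for at most one factor, hence on at most two planes by (G). Because of \eqref{eq:plane}, these account for only two dimensions of the fiber.

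A \emph{$\delta$-ray} is a Lipschitz curve $y=(x,\xi,u)$ in $\cZ$, on a compact interval, with
\[\dot x=v(y),\qquad\tfrac12<Qu\cdot u<2,\qquad\|\dot\xi-\nabla Qu\cdot u\|_\infty<\delta.\]
The aim of this section is the next result.

\begin{Proposition}\label{prop:approx}
Let $z$ be a ray on a compact interval of length greater than $\ell$, and let $\delta>0$. Then there is a smooth $\delta$-ray on $[0,\ell]$ such that $x$ is injective and $(x,\xi)$ stays within distance $\delta$ of the image of $z$.
\end{Proposition}

One can deform a $\delta$-ray $y$ as follows. For a Lipschitz map $\zeta$ uniformly close to $(\xi,u)$, we solve
\begin{equation}\label{eq:deform}
\dot{\tilde x}=v(\pi(\tilde x,\zeta)),\qquad\tilde y=\pi(\tilde x,\zeta),
\end{equation}
with $\tilde x(t_0)$ close to $x(t_0)$ at some time $t_0$. If $\zeta-(\xi,u)$ is small in $W^{1,\infty}$, so is $\tilde y-y$, and $\tilde y$ is again a $\delta$-ray. Constant differences $\zeta-(\xi,u)$ yield the following fact.
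\begin{itemize}
\item[(D)] A $\delta$-ray can be moved slightly so that at a given time it passes through any prescribed, sufficiently close point of $\cZ$.
\end{itemize}

\begin{Lemma}\label{lem:embed}
Let $y$ be a $\delta$-ray on a neighborhood of $[0,\ell]$. On $[0,\ell]$ it is a uniform limit of smooth $\delta$-rays with injective $x$.
\end{Lemma}

\begin{proof}
We use \eqref{eq:deform} with mollifications $\zeta=\rho_k*(\xi,u)$. Since $\dot x$ and $\pi'(y)$ are continuous and $\dot y=\pi'(y)\dot y$, we obtain $\dot{\tilde y}-\rho_k*\dot y\to0$ uniformly. So we may assume that $y$ is smooth.

As $\xi\cdot\dot x>\frac12$, there is a $\theta>0$ such that for all $\delta$-rays near $y$ the map $x$ is injective on intervals of length $\theta$. Applying (D) finitely often, we make $y$ free at the points of a grid of mesh less than $\theta/3$. It is then free on short disjoint intervals $J_j$ around these points, and each interval of length $\theta$ contains some $J_j$. On $J_j$ the derivative of $v\circ\pi$ with respect to $\zeta$ is onto. We can thus choose smooth $\zeta_{j1},\zeta_{j2},\zeta_{j3}$ supported in $J_j$ whose first variations of $x$ in \eqref{eq:deform} vanish before $J_j$ and are linearly independent after $J_j$. Let $x_\kappa$ belong to $\zeta=(\xi,u)+\sum\kappa_{ji}\zeta_{ji}$ and $x_\kappa(0)=x(0)$. For small $\kappa$ and $t'-t\ge\theta$, the $\kappa$-derivative of $x_\kappa(t')-x_\kappa(t)$ is onto. The zeros $(\kappa,t,t')$ of this map therefore have codimension $3$, and their projection to the $\kappa$-space is a null set. So $x_\kappa$ is injective for a.e.\ small $\kappa$.
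\end{proof}

\subsection*{Rays near the optic axes}
Fix a ray on a compact interval. The Lipschitz curve $\xi/|\xi|$ omits a direction, and $u\mapsto\epsilon E$ maps the positive spectral subspace of $Q^{-1}L(\xi)$ isomorphically onto $\xi^\perp$. Near the ray this subspace thus has a smooth $Q$-orthonormal basis $e_1(z),e_2(z)$. We define smooth functions $r$ and $w=w_1+\ii w_2$ by
\[(p\,e_j\cdot e_k)_{j,k}=\begin{pmatrix}w_1-r&w_2\\w_2&-w_1-r\end{pmatrix},\]
and write $s\cdot w=\Re(\bar sw)$ for complex numbers. The gap between the positive eigenvalues is $2|w|$. The characteristic set is $\{|w|=|r|\}$, and its double points are given by $r=0$. Near a conical point $(x,r,w)$ are coordinates, by Lemma~\ref{lem:algebra}\,a).

The vector $u_\alpha=\cos(\frac\alpha2)e_1+\sin(\frac\alpha2)e_2$ satisfies $pu_\alpha\cdot u_\alpha=\e^{\ii\alpha}\cdot w-r$, and it belongs to $\ker p$ if and only if $w=r\e^{\ii\alpha}$. We differentiate the former identity in $z$ and use the Hamiltonian fields $X_f=(\partial_\xi f,-\partial_xf)$. It follows that the rays are the characteristic curves solving
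\begin{equation}\label{eq:reduced}
\dot z=V(z,s)\coloneqq s_1X_{w_1}+s_2X_{w_2}-X_r,\qquad w=rs,
\end{equation}
for a measurable $s=s_1+\ii s_2$ with $|s|\le1$. Here $s=\e^{\ii\alpha}$ corresponds to the polarization $u_\alpha$. Setting $F=-X_rw$ and $b=X_{w_1}w_2$, we infer
\begin{equation}\label{eq:planar}
\dot w=F+\ii bs,\qquad\dot r=F\cdot s.
\end{equation}
Where $r\ne0$, we have $s=\e^{\ii\alpha}$, and \eqref{eq:planar} becomes
\begin{equation}\label{eq:polar}
r\dot\alpha=g,\qquad\dot r=-\partial_\alpha g,\qquad g(z,\alpha)\coloneqq b+\Im(\e^{-\ii\alpha}F).
\end{equation}
By \eqref{eq:planar} the function $\Lambda=br+\Im(\bar wF)$, which equals $rg$ where $r\ne0$, fulfills
\begin{equation}\label{eq:invariant}
\dot\Lambda=\dot b\,r+\Im(\bar w\dot F)=O(|r|).
\end{equation}
The two cases of the next lemma correspond to the elliptic and hyperbolic crossings of \cite{BD} and \cite{CdV}.

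\begin{Lemma}\label{lem:crossing}
Let $r=0$ at the time $t_*$ of a ray.

\textup{a)} If $|F|<|b|$ at $t_*$, then $r$ vanishes near $t_*$.

\textup{b)} If $|F|>|b|$ at $t_*$, then $|r|\gtrsim|t-t_*|$ near $t_*$. On each side $\alpha$ is Lipschitz, and its limits $\alpha_\pm$ at $t_*\pm0$ are zeros of $g(z(t_*),\cdot)$. They agree modulo $2\pi$ if and only if $r$ changes sign. On each side the ray is locally determined by $z(t_*)$ and the sign of $r$.
\end{Lemma}

\begin{proof}
Let $t_*=0$. In a) we have $|r|\lesssim|\Lambda|$, so that \eqref{eq:invariant} and Gronwall's inequality apply. In b) we put $F_*=F(z(0))$. Equation \eqref{eq:planar} gives
\begin{equation}\label{eq:monotone}
F_*\cdot\dot w\ge c>0\qquad\text{on all rays near }z(0).
\end{equation}
Hence $|r|\gtrsim|t|$. Since $\Lambda=O(t^2)$, the derivative $\dot\alpha=\Lambda/r^2$ is bounded and $g=\Lambda/r\to0$. The function $g(z(0),\cdot)$ has two simple zeros modulo $2\pi$, with opposite slopes. In view of $\dot r=-\partial_\alpha g$, the sign of $r$ on either side determines the limit of $\alpha$, in the asserted way.

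Let $\tilde z$ be a second half ray with the same data, and let $d$ be the supremum of $|\alpha-\tilde\alpha|$ for $0<|t|\le\theta$ on this side. Then $|z-\tilde z|\lesssim|t|d$ by \eqref{eq:reduced}. The right-hand side of \eqref{eq:invariant} is $r$ times a smooth function of $(z,\alpha)$, whence $|\Lambda-\tilde\Lambda|\lesssim t^2d$. We deduce $|g(z,\alpha)-g(\tilde z,\tilde\alpha)|=|\Lambda/r-\tilde\Lambda/\tilde r|\lesssim|t|d$. As $\partial_\alpha g\ne0$, this yields $d\lesssim\theta d$, and so $d=0$ for small $\theta$.
\end{proof}

We next remove the tangential points from a ray.

\begin{Lemma}\label{lem:tangential}
At a tangential point $z_*$ we have $|F|>|b|$. Let a ray pass through $z_*$ at an interior time, and let $\delta>0$. On an arbitrarily short interval around this time it can be changed by less than $\delta$ so that the new piece consists of three parts. The middle one is a ray whose only double point is conical. The outer ones consist of simple points and lift to $\delta$-rays with $Qu\cdot u=1$ at their ends.
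\end{Lemma}

\begin{proof}
1) Let $z_*=(x_*,\xi_*)$, and take $k$, $\Pi$, $v_*$ from Lemma~\ref{lem:algebra}\,b). Put $\Gamma=\partial_{v_*}(\epsilon-k\mu)(x_*)$. For $|s|\le1$ the $x$-component of $V(z_*,s)$ is $v_*$. At $x_*$ the matrix $\mu^{-1}-k\epsilon^{-1}=\mu^{-1}(\epsilon-k\mu)\epsilon^{-1}$ annihilates $\xi_*^\perp$. Along the line $z_*+tV(z_*,s)$, the derivative of $G_\mu-kG_\epsilon$ at $t=0$ is therefore the form $D\mapsto k^{-1}\Gamma\mu^{-1}D\cdot\mu^{-1}D$ on $\xi_*^\perp$. By (G) it is not a multiple of $G_\mu$, so that \eqref{eq:fresnel} yields $|w|\gtrsim|t|$ on this line. Thus $F+\ii bs\ne0$ for all $|s|\le1$, which means $|F|>|b|$.

2) Let $z(0)=z_*$. By Lemma~\ref{lem:crossing}\,b), the polarization $u_\alpha=(E,H)$ is Lipschitz on each side of $0$. Hence the form $\epsilon-k\mu$ on $\operatorname{span}\{E(t),H(t)\}$ equals $t\,\Gamma|_\Pi+O(t^2)$. Condition (G) shows that $(z,u_\alpha)$ is free for $0<|t|\le\theta$ if $\theta$ is small.

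3) Again by (G), the double eigenvalue of $\mu^{-1}\epsilon$ splits at $x_*+tv_*$ for small $t\ne0$. If $k'$ is the middle eigenvalue there, the form $\mu^{-1}-k'\epsilon^{-1}$ is singular and indefinite. So it vanishes on a plane, and we get a pair of double points $(x_*+tv_*,\pm\xi')$. Lemma~\ref{lem:algebra}\,b) shows that they are conical, and that for suitable signs they form a family $z'\to z_*$.

Arbitrarily close to $z'$ there are simple points with $F_*\cdot w>0$ and any prescribed sign of $r$. By \eqref{eq:monotone} their bicharacteristics remain simple on $[0,\theta]$, for small $\theta$ independent of $z'$. In the limit we obtain a half ray from $z'$ on which $r$ has the prescribed sign for $t>0$. Negative times are treated with $F_*\cdot w<0$. We choose the signs of the given ray. By compactness and the uniqueness in Lemma~\ref{lem:crossing}\,b), the resulting rays through $z'$ converge to the given one as $z'\to z_*$. For $\theta/2\le|t|\le\theta$ they converge with all derivatives. On these two intervals we interpolate the $x$-components by a fixed cutoff and lift to $\cZ$ by means of the coordinates $(x,v)$. For $z'$ close to $z_*$ the lifts are $\delta$-rays.
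\end{proof}

The key step replaces the mixed polarization $s$ by a rapidly rotating pure one. Here $F$ and $b$ are evaluated on the given ray and are thus Lipschitz functions of $t$.

\begin{Lemma}\label{lem:planar}
For a ray on $[t_0,t_1]$ there are real Lipschitz functions $r_n,\alpha_n$ such that $s_n=\e^{\ii\alpha_n}$ and $w_n=r_ns_n$ satisfy
\[(r_n,w_n)\to(r,w),\qquad\int_{t_0}^t(s_n-s)\dd t'\to0,\qquad\dot w_n-F-\ii bs_n\to0\]
in $L^\infty(t_0,t_1)$. Moreover, $(r_n,s_n)=(r,s)$ at each endpoint where $r\ne0$.
\end{Lemma}

\begin{proof}
Let $\eta\in(0,1)$. We achieve errors of size $C\eta$, with $C$ independent of $\eta$. For constant coefficients $\hat F,\hat b$ with corresponding function $\hat g$, the system \eqref{eq:polar} has the solutions
\begin{equation}\label{eq:orbit}
r\hat g(\alpha)=c,\qquad\dot\alpha=\hat g(\alpha)^2/c\qquad(c\ne0).
\end{equation}
They traverse a compact arc on which $\hat g\ne0$ in time $O(|c|)$, with $r=O(|c|)$.

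1) We call the components of $\{t\mid r(t)\ne0\}$ excursions. By Lemma~\ref{lem:crossing}\,b), only finitely many of their closures meet the compact set $\{|F|\ge|b|+\eta\}$. We retain these excursions, those containing $t_0$ or $t_1$, and finitely many more, so that the others have total length at most $\eta$. The complement of the retained excursions consists of finitely many compact intervals $J$, possibly points, on which $|r|\le C\eta$. Either $J$ is a single point with $|F|>|b|$, or $|F|<|b|+\eta$ on $J$.

For each $J$ we leave the preceding excursion a short time $\rho$ before its end and construct a bridge to the following excursion. The symbols $O(\rho)$ and $o(1)$ refer to $\rho\to0$ for fixed $\eta$.

2) Let $J=\{t_*\}$ with $|F|>|b|$. If $r$ changes sign or $t_*\in\{t_0,t_1\}$, then $\alpha$ can be chosen Lipschitz near $t_*$ and no bridge is needed. Otherwise, $\alpha_-$ and $\alpha_+$ are the two ends of the arc $\{g\ge0\}$ at $t_*$. We take $\hat F=F(t_*)$ and $\hat b=b(t_*)+\eta$. Then $\hat g=g+\eta$ is positive near this arc. We follow \eqref{eq:orbit} from the exit state, so that $c=O(\rho)$. Here $\dot\alpha$ has the sign of $r$. This is the sign of $\partial_\alpha g(\alpha_-)$, because $|r|$ decreases before $t_*$. So $\alpha$ runs through the arc and past $\alpha_+$. On the following excursion $r\hat g(\alpha)$ starts from $0$ with the sign of $c$. It thus takes the value $c$ at a time $t_*+o(1)$, with an angle $\alpha_++o(1)$. Our orbit passes through this state, and there we rejoin the excursion.

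3) Let $|F|<|b|+\eta$ on $J$. We have $F+\ii bs=0$ a.e.\ on $\{r=0\}$. Changing $s$ only on the discarded excursions, we get a measurable $s^*$ on $J$ with $|s^*|\le1$ and $|F+\ii bs^*|\le\eta$. (If $J$ is a point, $s^*$ is just such a number.) We divide $J$ into intervals of length at most $\eta$. On each of them let $\hat s$ be $1-\eta$ times the mean of $s^*$, choose a constant $\hat b\ne0$ with $|\hat b-b|\le C\eta$, and put $\hat F=-\ii\hat b\hat s$. Then $|\hat F-F|\le C\eta$, and $\hat g=\hat b(1-\hat s\cdot\e^{\ii\alpha})$ has no zeros. So the orbits \eqref{eq:orbit} are periodic and attain all angles.

Starting from the exit state, we follow these constant systems one after the other, each for the length of its interval. The solution $(\tilde r,\tilde s)$ satisfies $\tilde r=O(\rho)$, and $\tilde r$ keeps its sign. Since $(\tilde r\tilde s)'=\ii\hat b(\tilde s-\hat s)$, the primitive of $\tilde s-\hat s$ is $O(\rho)$. If $r$ has the same sign on the following excursion, we find there a state with the final value of $\tilde r\hat g$, as in step~2). We reach it after an additional time $O(\rho)$.

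If the signs differ, we first reverse the sign of $\tilde r$. Since the left end of $J$ borders on an excursion, Lemma~\ref{lem:crossing}\,a) gives $|F|\ge|b|$ there. So $|F+\ii bs_0|=|F|-|b|<\eta$ at this time for some $s_0$ with $|s_0|=1$. We follow the first periodic orbit until $\tilde s=s_0$. Then we hold $\tilde s$ fixed and move $\tilde r$ to $-\tilde r$ with speed $\eta$. This takes the time $O(\rho)$.

If $J$ contains $t_0$, we start with $|\tilde r|=\rho$ and the sign of the following excursion, if any. If it contains $t_1$, we omit the final matching.

4) The bridges and the shortened excursions form Lipschitz functions $\tilde r,\tilde\alpha$. All time shifts are $o(1)$, and a dilation of time by $1+o(1)$ restores the interval $[t_0,t_1]$. On the union of all $J$ we have $\int|s^*-s|\le2\eta$, and the primitive of $\hat s-s^*$ is bounded by $C\eta$. Hence all three errors are at most $C\eta+o(1)$.
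\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
1) By Lemmas~\ref{lem:crossing} and \ref{lem:tangential}, the ray is tangential at only finitely many times. We shorten it slightly so that these are interior, and apply Lemma~\ref{lem:tangential} with $\delta/2$ at each of them. The double times of the new curve $z$ are covered by finitely many disjoint compact intervals on which $z$ is a ray and $\partial_\xi(r,w)$ is invertible. We choose them such that $z$ is simple at their endpoints, except possibly at the ends of the whole curve. The remaining pieces lift to $\delta$-rays with $Qu\cdot u=1$ at their ends.

2) Let $[t_0,t_1]$ be one of these intervals, and let $Z_t$ be the local inverse of $(x,\xi)\mapsto(x,r,w)$ at $z(t)$. These inverses exist on balls of a fixed radius and agree for nearby $t$. With the functions of Lemma~\ref{lem:planar} we solve
\[\dot x_n=(s_n\cdot\partial_\xi w-\partial_\xi r)(z_n),\qquad z_n=Z_t(x_n,r_n,w_n),\qquad x_n(t_0)=x(t_0).\]
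The right-hand side is affine in $s_n$, and $s_n\to s$ weakly$^*$. By \eqref{eq:reduced} and Gronwall's inequality, $z_n$ exists on $[t_0,t_1]$ for large $n$ and tends uniformly to $z$. So $y_n=(z_n,u_{\alpha_n}(z_n))$ is a Lipschitz curve in $\cZ$, and $\dot z_n-V(z_n,s_n)=(0,f_n)$ for some $f_n$. Applying the derivative of $(r,w)$, we find
\[\partial_\xi(r,w)f_n=(s_n\cdot d_n,\ d_n),\qquad d_n\coloneqq\dot w_n-F(z_n)-\ii b(z_n)s_n.\]
Thus $f_n\to0$ in $L^\infty$, and $y_n$ is a $\delta$-ray for large $n$. If $z(t_0)$ is simple, $y_n$ starts exactly at a normalized lift of $z(t_0)$. If $z(t_1)$ is simple, then $y_n(t_1)$ approaches a normalized lift of $z(t_1)$.

3) We join the pieces from the last to the first, replacing $u$ by $-u$ where necessary. When a piece from step~2) is added, we take $n$ so large that (D) allows us to move the part already constructed to the initial point $y_n(t_1)$. This yields a $\delta$-ray of length greater than $\ell$ close to $z$. Lemma~\ref{lem:embed} completes the proof.
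\end{proof}

\section{Necessity of the non-trapping condition}

We now state the main result. Let $\cQ$ be the set of media in $C^1(\ol\Omega)$. As an open subset of a Banach space, it is a Baire space.

\begin{Theorem}\label{thm:main}
Let $\Omega$ and $\sigma$ satisfy \textup{(H)} and \textup{(L)}, and let $\cN\subseteq\cQ$ be the set of non-trapping media.
\begin{itemize}
\item[a)] The set $\cN$ is open and contains all media fulfilling \eqref{eq:radial}. On $\cN$ the estimate \eqref{eq:decay} holds with locally uniform constants.
\item[b)] There is a meagre set $\mathcal E\subseteq\cQ$ such that $\|T_Q(t)-P_Q\|=1$ for all $t\ge0$ and $Q\in\cQ\setminus(\cN\cup\mathcal E)$. For $Q\notin\mathcal E$, exponential decay is thus equivalent to non-trapping.
\item[c)] Let $Q\in\cQ$ be smooth and satisfy \textup{(G)} near $K$. Then \eqref{eq:decay} holds with uniform constants on a neighborhood of $Q$ in $\cQ$ if and only if $Q\in\cN$.
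\end{itemize}
\end{Theorem}

For the proof we choose a phase and a polarization along a $\delta$-ray first, and then adjust the medium to them.

\begin{Lemma}\label{lem:waves}
Let $Q$ be smooth and satisfy \textup{(G)} on $\cO$. Let $\tau>0$, and assume that there is a ray of length greater than $2\tau+2$. Then there are media $\tilde Q$, with $\tilde Q-Q\in C_c^\infty(\cO)$ arbitrarily small in $C^1$, which admit fields $U_n\in C_c^\infty([0,\tau]\times\cO)$ and $W_n\in C_c^\infty(\cO)$ such that $\|U_n(t)\|_{\tilde Q}\to1$ for all $t$ and
\begin{equation}\label{eq:waves}
(\tilde Q\partial_t+L(\partial))U_n\to0,\qquad\tilde QU_n(0)-L(\partial)W_n\to0\qquad\text{in }L^2.
\end{equation}
\end{Lemma}

\begin{proof}
1) Take the $\delta$-ray from Proposition~\ref{prop:approx} with $\ell=2\tau+2$ and small $\delta$, and set $f=\dot\xi-\nabla Qu\cdot u$. The constants $C$ below depend only on bounds for $Q^{\pm1}$ near the given ray. We claim that for each $t$ there are a symmetric matrix $S$ with $S\dot x=\dot\xi$ and a matrix $Y\in\R^{6\times3}$ such that
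\begin{equation}\label{eq:jet}
(L(Sd)-\partial_dQ)u+pYd=\frac{f\cdot d}{Qu\cdot u}\,Qu\qquad\text{for all }d\in\R^3.
\end{equation}
Such a $Y$ exists if \eqref{eq:jet} holds after scalar multiplication with the vectors of $\ker p$. For $u$ this follows from $S\dot x=\dot\xi$. At a conical point we also have a kernel vector $u'\neq0$ with $Qu\cdot u'=0$, which requires $Sv'=\nabla Qu\cdot u'$ for $v'=v(u,u')$. By Lemma~\ref{lem:algebra}\,a), $\dot x$ and $v'$ are independent. So a symmetric $S$ exists if $v'\cdot\dot\xi=\partial_{\dot x}Qu\cdot u'$. This is the identity $\frac{\mathrm d}{\mathrm dt}(pu)\cdot u'=0$, and the claim is shown.

Each pointwise solution extends smoothly to nearby times under the constraints $S=S^\top$ and $S\dot x=\dot\xi$. A partition of unity then yields smooth $S(t)$ and $Y(t)$ with these constraints for which the left-hand side of \eqref{eq:jet} is bounded by $C\delta|d|$.

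2) Since $x$ is an embedding, the points near the arc $\Sigma=x([1,\ell-1])$ can be written uniquely as $x(t)+d$ with small $d\perp\dot x(t)$. There we define
\[\phi=\int_0^t\xi\cdot\dot x\dd t'+\xi(t)\cdot d+\tfrac12S(t)d\cdot d,\qquad u=(E,H)=u(t)+Y(t)d.\]
From $S\dot x=\dot\xi$ we get $\nabla\phi=\xi(t)+S(t)d+O(|d|^2)$. Hence the smooth residual $(q_E,q_H)=p(\cdot,\nabla\phi)u$ vanishes on $\Sigma$, and its derivative is bounded by $C\delta$ there. As $|E|$ is bounded below, the same holds for the symmetric matrix
\[R_\epsilon=\frac{q_E\otimes E+E\otimes q_E}{|E|^2}-\frac{q_E\cdot E}{|E|^4}\,E\otimes E,\]
which satisfies $R_\epsilon E=q_E$. We define $R_\mu$ analogously. Let $\chi$ be a smooth cutoff with $\chi=1$ on the open $\rho$-neighborhood $\cO_\rho$ of $\Sigma$, support in $\cO_{3\rho}$ and $|\nabla\chi|\le C/\rho$. For small $\rho$ the medium $Q_0=Q+\chi\diag(R_\epsilon,R_\mu)$ fulfills
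\[\|Q_0-Q\|_{C^1}\le C\delta,\qquad L(\nabla\phi)u=Q_0u\quad\text{on }\cO_\rho.\]

3) Let $R_0=\diag(I-|E|^{-2}E\otimes E,\,0)$ and $Q_\kappa=Q_0+\kappa\chi R_0$ for $\kappa>0$. On $\cO_\rho$ we still have $L(\nabla\phi)u=Q_\kappa u$. No point $(x,\nabla\phi(x))$ over $\cO_\rho$ is double for two parameters $\kappa<\kappa'$. Indeed, if it is double for $\kappa$, then $L(\nabla\phi)\le Q_\kappa$. A kernel vector $u'$ for $\kappa'$ thus satisfies $R_0u'=0$, so that $E'\parallel E$ and hence $u'\parallel u$. The sets of double points are therefore disjoint, and all but countably many are null sets. We fix a small such $\kappa$ and put $\tilde Q=Q_\kappa$ and $\tilde p=L(\nabla\phi)-\tilde Q$. Then $\ker\tilde p=\R u$ on an open set $\cO'\subseteq\cO_\rho$ of full measure.

4) Let $e=\tilde Qu\cdot u$ and $v=v(u,u)$. We solve
\[e\,\partial_ta+v\cdot\nabla a+\tfrac12(\div v)\,a=0,\]
which conserves $\int ea^2\dd x$. The arc $\Sigma$ is a trajectory of $v/e$ of duration greater than $\tau$. If the real function $a(0)\in C_c^\infty$ is supported close to $x(1)$, then $a\in C_c^\infty([0,\tau]\times\cO_\rho)$. We normalize $\int ea^2\dd x=1$. The transport equation says that $q=(\tilde Q\partial_t+L(\partial))(au)$ is orthogonal to $u$. So $q=\tilde p\,u_1$ on $\cO'$ for a smooth $u_1$. For $\psi\in C_c^\infty(\cO')$ and $h>0$ we set
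\[U=\e^{\ii(\phi-t)/h}(au+\ii h\psi u_1),\qquad W=-\ii h\,\e^{\ii\phi/h}a(0)u.\]
Then $(\tilde Q\partial_t+L(\partial))U=\e^{\ii(\phi-t)/h}(1-\psi)q+O(h)$ and $\tilde QU(0)-L(\partial)W=O(h)$. It remains to take $0\le\psi_n\le1$ tending to $1$ on $\cO'$, and then $h_n\to0$ sufficiently fast.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1) The trapping media form a closed set, by the Arzel\`a--Ascoli theorem and the convergence of rays noted after \eqref{eq:mixed}. Part a) thus follows from Remark~\ref{rem:radial}, Proposition~\ref{prop:static} and Theorem~\ref{thm:suff}.

2) Let $Q$ be as in c) and trapping, and let $\tau>0$. We show that
\begin{equation}\label{eq:norm-one}
\|T_{Q'}(\tau)-P_{Q'}\|=1\qquad\text{for some }Q'\in\cQ\text{ arbitrarily close to }Q,
\end{equation}
which proves c). Since $\upsilon$ is Lipschitz, there is a vector field in $C_c^\infty(\Omega)$ which points transversally into $\upsilon$ on $\partial\upsilon$. Its flow $\Phi$ at a small positive time maps $K$ into $\upsilon$. The transformations
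\[E\mapsto(\Phi'^{-\top}E)\circ\Phi^{-1},\qquad\epsilon\mapsto\Big(\frac{\Phi'\epsilon\,\Phi'^{\top}}{\det\Phi'}\Big)\circ\Phi^{-1},\]
and likewise for $H$ and $\mu$, preserve the energy norm and intertwine the operators $Q^{-1}L(\partial)$. They change $Q$ arbitrarily little in $C^1$ as the flow time tends to $0$. We apply Lemma~\ref{lem:waves} on a neighborhood $\cO\subseteq\Phi^{-1}(\upsilon)$ of $K$ and transform the result. This gives a medium $Q'$ close to $Q$ with fields $U_n,W_n$ as in the lemma which are supported in $\upsilon$, where $\sigma=0$. By \eqref{eq:waves} and Duhamel's formula, $T_{Q'}(\tau)U_n(0)-U_n(\tau)\to0$. Moreover, $U_n(0)+AW_n\to0$, so that $P_{Q'}U_n(0)\to0$. This yields \eqref{eq:norm-one}.

3) The media in c) are dense in $\cQ$. Indeed, proportional pairs $(\epsilon,\mu)$ have codimension $5$. Pairs with exactly one double eigenvalue have codimension $2$, and for them the failure of (G) imposes two independent linear conditions on the first derivatives. So the $1$-jets violating (G) form finitely many manifolds of codimension at least $4$. We mollify a given medium near $K$ and add an affine function. The $1$-jet at each of the three-dimensional family of points $x$ depends submersively on this function. Hence almost every small affine function yields (G).

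4) For $k\in\mathbb N$ let $\mathcal E_k=\{Q\in\cQ\setminus\cN\mid\|T_Q(k)-P_Q\|\le\frac12\}$. If $Q_n\to Q$ uniformly, then $P_{Q_n}\to P_Q$, and $T_{Q_n}(k)\to T_Q(k)$ strongly by the Trotter--Kato theorem. So $\mathcal E_k$ is closed. By steps~2) and 3) it has empty interior, and $\mathcal E=\bigcup_k\mathcal E_k$ is meagre. Finally, if a trapping medium satisfies $\|T_Q(t)-P_Q\|<1$ for some $t$, it belongs to $\mathcal E$ by the semigroup law and contractivity. This shows b).
\end{proof}

\begin{Remark}
The trapping media have non-empty interior, so that neither alternative in Theorem~\ref{thm:main}\,b) is meagre. To see this, consider the control system $\dot x_j=\tr(L_jQ^{-1/2}MQ^{-1/2})$ with real controls $M\ge0$ of trace $1$. For $Q=nI$ its velocities fill the ball of radius $1/n$. Take a closed solid torus in $\upsilon$ and a smooth $n\ge1$ which equals $1$ on the core circle and is very large on a fixed shell at the boundary of the torus. For all $Q\in\cQ$ uniformly close to $nI$, a fastest non-contractible loop in the torus exists by Filippov's theorem, and it avoids the boundary. Pontryagin's principle gives a periodic costate $\xi\neq0$, and $M$ maximizes $\tr(Q^{-1/2}L(\xi)Q^{-1/2}M)$ with a constant maximum, see \cite{Ce} for both results. If we normalize this maximum to $1$, the state and costate equations become \eqref{eq:mixed} for $Q^{-1/2}MQ^{-1/2}$. So there is a periodic ray over $K$.
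\end{Remark}

We finally show that the equivalence in Theorem~\ref{thm:main}\,b) does not extend to all media, even smooth ones. The argument transfers Lebeau's example of waves observed from a hemisphere, which is recalled in \cite{BDL}.

\begin{Proposition}\label{prop:fisheye}
Let \textup{(H)} and \textup{(L)} hold with $\upsilon=\{|x|<1\}$ and $\epsilon=\mu=2(1+|x|^2)^{-1}I$. Then $Q$ is trapping, but \eqref{eq:decay} is true.
\end{Proposition}

\begin{proof}
Stereographic projection turns $Q^{-1}L(\partial)$ into the Maxwell operator of the round sphere $S^3$, and $\upsilon$ into a hemisphere. The great circles of $\partial\upsilon$ are rays over $K$. The coclosed eigenforms of degree one of the Hodge Laplacian on $S^3$ have the eigenvalues $(k+1)^2$ with $k\ge1$. They are restrictions of forms whose coefficients are homogeneous polynomials of degree $k$, see \cite{IT}. Hence the Maxwell operator has its spectrum in $\ii\mathbb Z$. For a non-zero eigenvalue, the electric part of an eigenfield carries half of the energy, and its pointwise norm is invariant under the antipodal map.

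Suppose that \eqref{eq:decay} fails. The proof of Lemma~\ref{lem:quasi} then provides its sequence $U_n$ with $Q_n=Q$. By \eqref{eq:quasi}, the spectral gaps and $\lambda_n\ge c$, the field $U_n$ differs by $o(1)$ from an eigenfield on $S^3$ with a non-zero eigenvalue. So $E_n$ carries asymptotically a quarter of the energy on the opposite hemisphere. This contradicts $E_n\to0$ in $L^2(\omega)$.
\end{proof}

\end{document}
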